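\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[inner=3cm,outer=3cm,bottom=4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\H{{\mathbb H}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cE{{\mathcal E}}
\def\vphi{\varphi}
\def\vt{{\vec{t}}}
\def\vv{{\vec{v}}}
\DeclareMathOperator{\ord}{ord}

\addtocounter{section}{-1}

\begin{document}

\title{A short proof of the Riemann-Hurwitz formula for $p$-adic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bojkovi\'c's Riemann-Hurwitz formula for finite morphisms of quasi-smooth Berkovich curves with a finite triangulation. The formula is obtained by counting the zeros and poles of a differential form, ends included. The count rests on one observation: a line bundle glued along annuli by units of order zero is an $\ell$-th power for almost all primes $\ell$, and so has degree zero. We use no approximation theorem, no reduction of the morphism and no compatible triangulations.
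\end{abstract}

\maketitle

\section{Introduction}

The Riemann-Hurwitz formula (RH formula below) for a finite morphism $\vphi:Y\to X$ of compact Riemann surfaces has a familiar proof. One takes a meromorphic form $\omega$ on $X$ and compares the divisors of $\omega$ and $\vphi^*\omega$, whose degrees are $-\chi(X)$ and $-\chi(Y)$.

Now let $Y$ and $X$ be quasi-smooth Berkovich curves with a finite triangulation, or \emph{ft curves}. Projective, affinoid and wide open curves are examples. For such curves Bojkovi\'c \cite[Theorem 5.3.2]{Boj18} proved that
\begin{equation}\label{intro RH}
\chi(Y)=\deg(\vphi)\,\chi(X)-\sum_{P\in Y(k)}(e_P-1)-\sum_{\vt\in TY}\nu(\vphi,\vt)+\sum_{\vt\in T_{in}Y}\nu(\vphi,\vt).
\end{equation}
Here $\chi$ is the Euler-Poincar\'e characteristic of overconvergent de Rham cohomology, $e_P$ is the ramification index, and the last two sums run over the closed and the open ends of $Y$. Our aim is to prove \eqref{intro RH}, in the same generality, by an argument close in difficulty to the classical one.

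Let us review the earlier proofs. The one in \cite{Boj18} cuts $\vphi$ into pieces along compatible triangulations. It then reduces to a target contained in the projective line, and approximates $\vphi$ and its derivative by the $p$-adic Runge theorem. Cohen, Temkin and Trushin \cite[Theorems 6.2.3 and 6.2.7]{CTT16} treat compact and wide open curves. They obtain a local formula at each type 2 point by reducing lattices of differential forms, and sum it over a skeleton of the morphism, which simultaneous semistable reduction provides. Related formulas of Kato \cite{Kat87} and Huber \cite{Hub01} come from $K$-theory and \'etale cohomology.

The work closest to ours is that of McMurdy and Coleman \cite[Section 2]{MC10} on wide open curves. The plan of assigning to a form an order at each end, computing the total degree and pulling back is found there, and we follow it. The difficulty in this plan is the degree formula, because $\vphi^*\omega$ need not extend meromorphically to a projective curve containing $Y$. It can be overcome by approximating with rational functions, which as we recall it is the method of \cite{MC10}. One can also apply the residue theorem for wide open curves to a logarithmic derivative. That theorem is proved cohomologically in \cite[Proposition 4.3]{Col89} and by Runge's theorem in \cite[Theorem 2.1]{Boj19}.

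Our contribution is a direct proof of this step. Close up the ends of the curve with discs to get a projective curve $C$. The orders of a form $\omega$ at the points and at the ends define a divisor $E$ on $C$, and we need $\Omega^1_C(-E)$ to have degree zero. This bundle is glued from trivial bundles along annuli, by functions $c(1+h)$ with $c$ constant and $|h|<1$. By the binomial series such functions have $\ell$-th roots for almost all primes $\ell$. So the degree is divisible by almost all primes, and it vanishes. These roots are a standard tool in the Kummer theory of annuli (see \cite[Section 6.3]{Ber93}), but we have not seen them used for the present purpose.

Sections 1 to 3 introduce the objects that occur in \eqref{intro RH} and prove two elementary lemmas about them. The gluing of discs and the Mayer-Vietoris computation found there are well known, see \cite{Col89,Boj18}. Section 4 contains the degree formula and the proof of the RH formula. None of the RH formulas, degree formulas or residue theorems mentioned above is used.

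\section{Structure of ft curves}

\subsection{Base field and curves}\label{base}
The field $k$ is algebraically closed, of characteristic $0$, and complete for a nontrivial non-archimedean absolute value. All curves are separated, quasi-smooth and strictly $k$-analytic. An \emph{ft curve} is a connected curve $X$ with a finite set $\cT$ of type 2 points such that $X-\cT$ is a disjoint union of open discs and open annuli. Punctured discs count as annuli. Adding a point if necessary, we take $\cT$ nonempty.

We rely on the following foundational results.
\begin{itemize}
\item[(F1)] A type 2 point $x$ of a curve has a basis of open neighborhoods $U$ such that $U-\{x\}$ is a disjoint union of open discs and finitely many open annuli, one for each branch at $x$. Every neighborhood of $x$ contains almost all of these components. The branches correspond to all but finitely many closed points of the residue curve of $x$, and to all of them if $x$ is an interior point. See \cite[Chapter 4]{Duc}, \cite[Section 4]{BPR13} and \cite[Section 3]{CTT16}.
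\item[(F2)] A compact connected curve is affinoid or projective \cite[Th\'eor\`eme 2]{FM86}. In particular it is projective if it has no boundary. An affinoid curve is an analytic domain in a projective one \cite[Theorem 1.1]{vdP80}.
\item[(F3)] On a projective curve, analytic and algebraic coherent sheaves are the same and have the same cohomology \cite[Section 3.4]{Ber90}. On an open disc or annulus, coherent sheaves have no higher cohomology \cite{Kie67}.
\end{itemize}

\subsection{Annuli}\label{annuli}
Let $f=\sum a_iT^i$ be a nonzero analytic function on $A=\{r<|T|<s\}$, and put $|f|_\rho=\max|a_i|\rho^i$. The \emph{valuation polygon} $\log\rho\mapsto\log|f|_\rho$ is convex with integer slopes. Its slope increases at $\rho$ by the number of zeros of $f$ with $|T|=\rho$, counted with multiplicity. Hence an invertible $f$ has the form
\begin{equation}\label{unit}
f=c\,T^{j}(1+h),\qquad c\in k^\times,\quad j\in\Z,\quad |h|<1\text{ on }A.
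\end{equation}
We put $\ord f=j$. For a nowhere vanishing form $\omega=f\,dT/T$ we put $\ord\omega=\ord f$.

Any other coordinate on $A$ is of the form $S=cT^{\pm1}(1+h)$. Then
\[
\frac{dS}{S}=\Big(\pm1+\frac{Th'}{1+h}\Big)\frac{dT}{T},\qquad |Th'|_\rho\le|h|_\rho<1 .
\]
So $\ord\omega$ is unchanged if the sign is $+$, and is replaced by its negative if the sign is $-$.

\subsection{Ends}\label{ends}
Let $X$ be an ft curve. By (F1), only finitely many components of $X-\cT$ fail to be relatively compact in $X$, and they are annuli. They define the \emph{open ends} of $X$, whose set is denoted by $T_{in}X$. Gluing a disc to each of them gives a compact curve. By (F2), $X$ is therefore an analytic domain in the interior of some curve $X_1$.

Fix any such $X_1$. The boundary of $X$ lies in $\cT$, and only finitely many branches of $X_1$ at points of $\cT$ are not branches of $X$. These are the \emph{closed ends} of $X$, and their set is denoted by $TX$. We put $\cE(X)=TX\sqcup T_{in}X$.

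By (F1), applied in $X$ and in $X_1$ to the points of $\cT$, the ends are represented by pairwise disjoint annuli
\[
A_\vt=\{r_\vt<|T_\vt|<s_\vt\}\subset X_1,\qquad \vt\in\cE(X),
\]
with the two properties below. We always orient $T_\vt$ so that $|T_\vt|$ decreases as one moves away from $\cT$, and $\rho$ ranges over $(r_\vt,s_\vt)$.
\begin{itemize}
\item[(E1)] If $\vt$ is open, then $A_\vt\subset X$, and its \emph{tails} are the sets $\{r_\vt<|T_\vt|<\rho\}$. Removing from $X$ one tail of each open end leaves a compact set. Every compact subset of $X$ lies in a set of this form.
\item[(E2)] If $\vt$ is closed, then $A_\vt\cap X=\emptyset$, and its \emph{tails} are the sets $\{\rho<|T_\vt|<s_\vt\}$. They converge to a point of $\cT$ as $\rho\to s_\vt$. Adding to $X$ one tail of each closed end gives an open subset of $X_1$. These sets form a basis of neighborhoods of $X$.
\end{itemize}

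Put $W_X=X\cup\bigcup_{\vt\in TX}A_\vt$. For every end $\vt$, glue the disc $D_\vt=\{|T_\vt|<s_\vt\}$ to $W_X$ along $A_\vt$, and call the result $C_X$. By (E1) and (E2), the sets $\{r_\vt<|T_\vt|\le\rho_\vt\}$ are closed in $W_X$, and the complement of their union is relatively compact. So $C_X$ is Hausdorff and compact. It is connected and has no boundary, hence it is projective by (F2). We thus have an open covering
\begin{equation}\label{cover}
C_X=W_X\cup\bigsqcup_{\vt\in\cE(X)}D_\vt,\qquad W_X\cap D_\vt=A_\vt .
\end{equation}
We will freely replace $A_\vt$ by one of its tails. This shrinks $W_X$ or $D_\vt$, and does not change $C_X$.

In the language of \cite{Boj18}, $C_X$ is a simple projectivization of $X$, and $TX$ and $T_{in}X$ index the open and the closed discs that make up $C_X-X$.

\section{Prolongations and ends of finite morphisms}

Let $\vphi:Y\to X$ be a finite morphism of ft curves, of degree $n$.

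\subsection{Prolongations}\label{prolong}
A \emph{prolongation} of $\vphi$ is a finite morphism $\vphi_1:Y_1\to X_1$ which restricts to $\vphi$, where the curves $Y_1$ and $X_1$ contain $Y$ and $X$ as analytic domains in their interiors. A prolongation is needed to define the terms of \eqref{intro RH} at closed ends. Our proof applies to any choice of it.

\begin{remark}
Prolongations exist. Choose $X_1$ as in \ref{ends} and let $x$ be a boundary point of $X$. Then $\vphi$ is \'etale over a neighborhood of $x$ in $X$. By \cite[Theorem 3.4.1]{Ber93}, the finite \'etale covers of either germ $(X,x)$ or $(X_1,x)$ are equivalent to the finite \'etale algebras over the completed residue field of $x$. So $\vphi$ extends over a neighborhood of $x$ in $X_1$. Take these finitely many neighborhoods disjoint, and glue the extensions to the part of $Y$ that lies over the interior of $X$.
\end{remark}

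Any prolongation can be shrunk around $Y$ and $X$ so that $X_1$ is connected and $\vphi_1^{-1}(X)=Y$. Indeed, restrict it over $W_X$, so that $Z=\vphi_1^{-1}(X)$ is closed in $Y_1$. The inclusion of the analytic domain $Y$ in $Z$ is finite, hence closed and without boundary. Thus $Y$ is closed and open in $Z$. Choose disjoint open subsets $V\supset Y$ and $V'\supset Z-Y$ of $Y_1$. As $\vphi_1$ is a closed map, some connected open $U\supset X$ has $\vphi_1^{-1}(U)\subset V\cup V'$. Then $V\cap\vphi_1^{-1}(U)\to U$ is as required.

We fix such a prolongation and denote it again by $\vphi$. It is finite and flat of degree $n$, so
\begin{equation}\label{fibre}
\sum_{\vphi(P)=Q}e_P=n\qquad\text{for all }Q\in X_1(k).
\end{equation}

\subsection{The map on ends}
We write $(A_\vt,T_\vt)$ for the annuli and coordinates at the ends of $Y$, and $(A_\vv,S_\vv)$ for those of $X$. The next lemma is the analogue of \eqref{fibre} for ends.

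\begin{lemma}\label{end map}
After passing to tails of the annuli $A_\vt$, each of them is mapped into a single annulus $A_\vv$. Write $\vv=\vphi(\vt)$ and $d_\vt=\ord(\vphi^*S_\vv)$. Then $d_\vt>0$, and
\[
\sum_{\vphi(\vt)=\vv}d_\vt=n\qquad\text{for all }\vv\in\cE(X).
\]
\end{lemma}

\begin{proof}
Consider one kind of end at a time, open or closed. Call a \emph{collar} a union of tails, one for each end of that kind. Then:
\begin{itemize}
\item[(a)] the preimage of any collar of $X$ contains a collar of $Y$;
\item[(b)] any collar of $Y$ contains the preimage of a collar of $X$.
\end{itemize}
Recall that $\vphi^{-1}(X)=Y$. For open ends, (a) and (b) follow from (E1), since images and preimages of compact sets under $\vphi$ are compact. For closed ends they follow from (E2), since $\vphi$ is continuous and closed.

Tails are connected, so by (a) we may assume that $\vphi(A_\vt)\subset A_\vv$ for one $\vv$ of the same kind as $\vt$. By \eqref{unit} we have $|\vphi^*S_\vv|=|c_\vt|\,|T_\vt|^{d_\vt}$ on $A_\vt$, with values in $(r_\vv,s_\vv)$. By (a) again, this tends to $r_\vv$ as $|T_\vt|\to r_\vt$ in the open case, and to $s_\vv$ as $|T_\vt|\to s_\vt$ in the closed case. Hence $d_\vt>0$, and the values of $|\vphi^*S_\vv|$ on $A_\vt$ include all the radii of some tail of $\vv$.

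Now fix $\vv$, and take a rational point $Q=\{S_\vv=a\}$ in a small enough tail of $\vv$. By (b), its fibre lies in the union of the $A_\vt$ with $\vphi(\vt)=\vv$. On each of these,
\[
|\vphi^*S_\vv-a|_\rho=\max\big(|a|,\,|c_\vt|\rho^{d_\vt}\big),
\]
and both slopes $0$ and $d_\vt$ occur. So the fibre has $d_\vt$ points in $A_\vt$, counted with multiplicity. We conclude by \eqref{fibre}.
\end{proof}

\section{De Rham cohomology}

\subsection{Euler-Poincar\'e characteristic}
For a curve $V$ without boundary, let $\H^i_{dR}(V)$ be the hypercohomology of $\cO_V\to\Omega^1_V$. The overconvergent de Rham cohomology of an ft curve $X$ is $\H^i_{dR}(X)=\varinjlim\H^i_{dR}(V)$, where $V$ runs over the open neighborhoods of $X$ in the interior of $X_1$. We put $\chi(X)=\sum(-1)^i\dim_k\H^i_{dR}(X)$.

\begin{lemma}\label{chi}
If $X$ has $m$ ends and $C_X$ has genus $g$, then $\chi(X)=2-2g-m$.
\end{lemma}

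\begin{proof}
By (F3), $\chi(C_X)=2-2g$, and the de Rham cohomology of open discs and annuli is computed on global sections. Termwise integration preserves convergence on them. So the cohomology of a disc has basis $1$, and that of an annulus has basis $1$, $dT/T$. The Mayer-Vietoris sequence of \eqref{cover} now shows that $\H^*_{dR}(W_X)$ is finite dimensional and that $2-2g=\chi(W_X)+m$.

Restriction from an annulus to a tail is an isomorphism on cohomology. By the five lemma, so is restriction from $W_X$ to the smaller neighborhoods of $X$ given by (E2). Hence $\H^*_{dR}(X)=\H^*_{dR}(W_X)$.
\end{proof}

\begin{remark}
The number $\chi(X)$ does not depend on $X_1$. Indeed, $m$ is intrinsic by (F1). The genus $g$ is the first Betti number of $C_X$ plus the sum of the genera of its residue curves \cite[Section 4]{BPR13}, and the discs of $C_X-X$ contribute to neither.
\end{remark}

\section{Riemann-Hurwitz formula}

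\subsection{The terms $\nu(\vphi,\vt)$}\label{nu}
Let $\vt$ be an end of $Y$ and $\vv=\vphi(\vt)$. Write $T=T_\vt$ and $S=\vphi^*S_\vv$. Since $k$ has characteristic $0$, the ramified rational points form a closed discrete subset of $Y_1$. On $A_\vt$ they are the zeros of $dS/dT$. Let $\sigma_\vt$ be the limit, along the tails of $\vt$, of the slope of the valuation polygon of $dS/dT$, and put
\[
\nu_\vt=\sigma_\vt-d_\vt+1 .
\]
If some tail contains no ramified point, then on that tail $\sigma_\vt=\ord(dS/dT)$ and
\begin{equation}\label{nu ord}
\nu_\vt=\ord\Big(\frac TS\,\frac{dS}{dT}\Big)=\ord\vphi^*\Big(\frac{dS_\vv}{S_\vv}\Big).
\end{equation}
This is always the case at a closed end, whose tails converge to a type 2 point. If every tail of an open end contains ramified points, then $\nu_\vt=-\infty$ by \ref{annuli}.

In \cite{Boj18} the directions in $TY$ point out of $Y$, as ours do. Those in $T_{in}Y$ point into $Y$, so at an open end both coordinates are inverted. By \ref{annuli}, the terms of \eqref{intro RH} are therefore
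\begin{equation}\label{signs}
\nu(\vphi,\vt)=\nu_\vt\quad(\vt\in TY),\qquad \nu(\vphi,\vt)=-\nu_\vt\quad(\vt\in T_{in}Y).
\end{equation}

\subsection{The main theorem}

\begin{theorem}\label{RH}
For every finite morphism $\vphi:Y\to X$ of ft curves,
\[
\chi(Y)+\sum_{P\in Y(k)}(e_P-1)=\deg(\vphi)\,\chi(X)-\sum_{\vt\in TY}\nu(\vphi,\vt)+\sum_{\vt\in T_{in}Y}\nu(\vphi,\vt).
\]
\end{theorem}

This is \eqref{intro RH}. We have moved one sum to the left so that the equality also makes sense, in $\Z\cup\{+\infty\}$, when there are infinitely many ramified points (see Remark \ref{infinite}). For affinoid curves $T_{in}Y$ is empty, and we recover \cite[Theorem 5.3.1]{Boj18}. The proof is given in \ref{proof RH}.

\subsection{The degree of a differential form}

\begin{proposition}\label{degree}
Let $X$ be an ft curve. Let $\omega$ be a nonzero meromorphic form on $W_X$ with no zeros or poles on the annuli $A_\vt$, and let $\ord_\vt\omega$ be its order on $A_\vt$. Then
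\[
\sum_{P\in X(k)}\ord_P\omega+\sum_{\vt\in\cE(X)}\ord_\vt\omega=-\chi(X).
\]
\end{proposition}

\begin{proof}
The zeros and poles of $\omega$ lie in the compact set $W_X-\bigcup A_\vt\subset X$, so they are finite in number. Put $j_\vt=\ord_\vt\omega$, let $O_\vt$ be the point $T_\vt=0$ of $D_\vt$, and consider on $C_X$ the divisor and the line bundle
\[
E=\sum_{P\in X(k)}(\ord_P\omega)\,P+\sum_{\vt\in\cE(X)}(j_\vt-1)\,O_\vt,\qquad L=\Omega^1_{C_X}(-E).
\]
The bundle $L$ is generated by $\omega$ on $W_X$ and by $T_\vt^{j_\vt}\,dT_\vt/T_\vt$ on $D_\vt$. By \eqref{unit}, the ratio of these two generators on $A_\vt$ is $u_\vt=c_\vt(1+h_\vt)$, with $c_\vt\in k^\times$ and $|h_\vt|<1$.

Let $\ell$ be a prime different from the residue characteristic. The coefficients $\binom{1/\ell}{i}$ lie in $\Z[1/\ell]$, so their absolute values are at most $1$. Hence
\[
w_\vt=c_\vt^{1/\ell}\sum_{i\ge0}\binom{1/\ell}{i}h_\vt^{\,i}
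\]
converges uniformly on every closed subannulus of $A_\vt$, and $w_\vt^\ell=u_\vt$. The covering \eqref{cover} has no triple intersections. So the $w_\vt$ are the transition functions of a line bundle $M$ on $C_X$, and $M^{\otimes\ell}\simeq L$. By (F3) the bundle $M$ and this isomorphism are algebraic, so $\ell$ divides $\deg L$.

This holds for infinitely many $\ell$, so $\deg L=0$, that is, $\deg E=2g-2$. The sum in the statement is $\deg E+m=2g-2+m$, which is $-\chi(X)$ by Lemma \ref{chi}.
\end{proof}

\subsection{Proof of Theorem \ref{RH}}\label{proof RH}
Suppose first that $Y(k)$ contains infinitely many ramified points. By (E1), some open end has ramified points in all its tails. Both sides of the formula are then $+\infty$, by \ref{nu}.

Suppose now that there are finitely many. Choose a nonzero rational form $\omega$ on $C_X$. Passing to tails in $X_1$, we may assume that $\omega$ has no zeros or poles on the annuli $A_\vv$. Passing then to tails in $Y_1$, we may assume that each $A_\vt$ contains no ramified point and is mapped into $A_{\vphi(\vt)}$. Thus $\vphi(W_Y)\subset W_X$, and Proposition \ref{degree} applies both to $\omega$ and to $\vphi^*\omega$.

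For $P\in Y(k)$ and $\vt\in\cE(Y)$ we have
\begin{align*}
\ord_P\vphi^*\omega&=e_P\,\ord_{\vphi(P)}\omega+(e_P-1),\\
\ord_\vt\vphi^*\omega&=d_\vt\,\ord_{\vphi(\vt)}\omega+\nu_\vt .
\end{align*}
The first equality is the chain rule in local parameters. For the second, put $\vv=\vphi(\vt)$, write $\omega=cS_\vv^{\,j}(1+h)\,dS_\vv/S_\vv$ on $A_\vv$, pull back each factor and use \eqref{nu ord}.

Add these equalities over all $P$ and all $\vt$. By \eqref{fibre} and Lemma \ref{end map}, each point and each end of $X$ is counted $n$ times. Proposition \ref{degree} therefore gives
\[
-\chi(Y)=-n\,\chi(X)+\sum_{P\in Y(k)}(e_P-1)+\sum_{\vt\in\cE(Y)}\nu_\vt .
\]
In view of \eqref{signs}, this is the theorem. \qed

\begin{remark}\label{infinite}
The infinite case, which \eqref{intro RH} tacitly excludes, does occur. Let the residue characteristic be $p>0$, and choose $a_i\in k$ with $|p|<|a_1|<|a_2|<\dots<1$. The series
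\[
\vphi(T)=T^p+\sum_{i\ge1}a_iT^{pi+1}
\]
satisfies $|\vphi|=|T|^p$ on the open unit disc. So it defines a finite morphism of degree $p$ from that disc to itself. The absolute values of the coefficients of $d\vphi/dT$ do not attain their supremum. Its valuation polygon thus has infinitely many breaks, and $\vphi$ has infinitely many ramified points.
\end{remark}

\end{document}
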